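\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\title[Coupled Dirac-harmonic maps from tori]{Coupled Dirac-harmonic maps from tori to negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
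A Dirac-harmonic map is coupled if its map part is not harmonic. So far, coupled solutions in a prescribed homotopy class have been found only for two-dimensional targets and for targets of a special form. We prove an existence theorem of Eells-Sampson type in all target dimensions: every homotopy class of maps from a spin torus to a closed negatively curved manifold contains infinitely many coupled Dirac-harmonic maps, provided that it does not reverse a parallel complex structure. The metrics and the spin structure are arbitrary, and flat tori of higher dimension are allowed as well. We also obtain coupled $\alpha$-Dirac-harmonic maps from flat tori without assuming an energy bound. The solutions minimize energy at a prescribed Floquet multiplier of the twisted Cauchy-Riemann operator. A sharp holonomy inequality prevents concentration, and a second variation argument produces the spinor.
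\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

By the theorem of Eells-Sampson \cite{ES}, every homotopy class of maps into a closed manifold of nonpositive curvature contains a harmonic map. For two-dimensional domains, Sacks-Uhlenbeck \cite{SU} gave a variational proof through $\alpha$-harmonic maps. Dirac-harmonic maps, introduced in \cite{CJLW} after the supersymmetric sigma model, couple a map $\phi:M\to N$ to a spinor $\psi$ with values in $\phi^*TN$. They are the critical points for $\alpha=1$ of
\begin{equation}\label{action}
\mathcal L^\alpha(\phi,\psi)=\frac12\int_M(1+|d\phi|^2)^\alpha+\frac12\int_M\langle\psi,\slashed D\psi\rangle .
\end{equation}
For general $\alpha\ge1$ one speaks of $\alpha$-Dirac-harmonic maps. A solution is \emph{coupled} if $\phi$ is not $\alpha$-harmonic; its spinor is then nonzero. The basic existence question is whether the Eells-Sampson theorem has a counterpart for coupled solutions.

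Jost-Zhu \cite{JZ1} approached this question by critical point theory. For nonpositively curved targets they obtained nontrivial $\alpha$-Dirac-harmonic maps in a given class, assuming a uniform energy bound for a sequence of perturbed solutions. They pointed out that the limit $\alpha\to1$ may be trivial. The solutions supplied by index theory \cite{AG} are uncoupled, and Ammann \cite{Am} asked whether closed domains carry any coupled solution at all. Examples were recently found by B\'ek\'esi \cite{Be} and by Jost-Zhu \cite{JZ2}. In \cite{JZ3}, Jost-Zhu determined the classes of maps from a spin torus to a closed oriented \emph{surface} that contain coupled solutions. In higher dimensions these papers treat special targets, such as products, manifolds containing suitable totally geodesic surfaces, and metrics chosen for the purpose.

In this paper we treat all negatively curved targets. Manifolds are connected, and $N$ is closed of dimension $n\ge2$.

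\begin{thm}\label{thm1}
Let $M$ be a two-dimensional torus with any metric, or a flat torus of any dimension $m\ge2$, with any spin structure. Let $N$ have negative sectional curvature and let $\theta\in[M,N]$. If the universal cover of $N$ is K\"ahler, assume that $\theta_*\pi_1(M)$ acts on it holomorphically. Then there are smooth coupled Dirac-harmonic maps $(\phi_k,\psi_k)$ with $\phi_k\in\theta$ and $\int_M|d\phi_k|^2\to\infty$.
\end{thm}

Thus every homotopy class occurs, unless $N$ is locally K\"ahler without being K\"ahler. The proviso cannot be dropped in general, see Remark \ref{necessary}.

Theorem \ref{thm1} follows from a result that also applies without a sign condition on the curvature. For a skew-symmetric endomorphism $B$ of a Euclidean space, let $h_1(B)\ge h_2(B)\ge\cdots$ be the eigenvalues of $-iB$. They are symmetric about zero. Hence $h_1(B)$ is the operator norm $\|B\|$, and $\nu(B):=h_1(B)+h_2(B)$ is a seminorm by Ky Fan's principle. With $R$ the curvature tensor of $N$, put
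\[
\kappa=\max\|R(v_1,v_2)\|,\qquad \nu_N=\max\nu(R(v_1,v_2)),
\]
the maxima being taken over all orthonormal pairs tangent to $N$. Our condition on the target is
\begin{equation}\tag{G}
\nu_N<2\kappa .
\end{equation}
It holds for every nonflat $N$ which has nonpositive curvature, or nonnegative curvature, or dimension at most three (Lemma \ref{gap}).

If (G) holds and $\|R(v_1,v_2)\|=\kappa$, the $\kappa$-eigenspace of $-iR(v_1,v_2)$ is a complex line. We call such lines \emph{extremal}. A loop $\gamma:\R/\Z\to N$ is \emph{admissible} if it is freely homotopic to a loop whose parallel transport preserves an extremal line at its base point. Every loop is admissible if the holonomy group of $N$ is connected, or if it contains $SO(n)$ and $n\ge3$ (Lemma \ref{admissible}). Finally, for a flat torus $M=\R^m/\Gamma$, we regard elements $u$ of the dual lattice $\Gamma^*$ both as linear forms and as maps $M\to\R/\Z$.

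\begin{thm}\label{thm2}
Let $M=\R^m/\Gamma$, $m\ge2$, be a flat torus with any spin structure, and let $N$ satisfy {\rm(G)}. There is a constant $C_0=C_0(M,N)$ with the following property. Let $\alpha\ge1$ and $\theta=[\gamma\circ u]$, where $\gamma$ is admissible and $u\in\Gamma^*$ is primitive. Assume one of the following:
\begin{itemize}
\item[(i)] $N$ has nonpositive sectional curvature;
\item[(ii)] $\alpha>1$;
\item[(iii)] $|u|\ge C_0$.
\end{itemize}
Then for every large integer $k$ there is a coupled weak $\alpha$-Dirac-harmonic map $(\phi_k,\psi_k)$ with $\phi_k$ continuous, $\phi_k\in\theta$ and $C^{-1}k\le\int_M|d\phi_k|^2\le Ck$, where $C$ is independent of $k$. For $\alpha=1$ these solutions are smooth.
\end{thm}

Condition (iii) excludes only finitely many $u$. For the targets considered in \cite{JZ1}, we get a statement without an energy hypothesis which includes the limit case $\alpha=1$.

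\begin{cor}\label{cor3}
Let $N$ be nonflat, with nonpositive curvature and connected holonomy group, and let $M$ be a flat spin torus of dimension $m\geq2$. If $\theta\in[M,N]$ and $\theta_*\pi_1(M)$ is cyclic, then for every $\alpha\ge1$ the class $\theta$ contains coupled weak $\alpha$-Dirac-harmonic maps of arbitrarily large energy. They are smooth for $\alpha=1$.
\end{cor}

From \cite{JZ2,JZ3} we take the strategy of minimizing energy under a constraint which forces a Dirac kernel, and of reading off the spinor from the Lagrange multiplier. The comparison with small circles at a point of largest curvature also comes from \cite{JZ2}. For an oriented target surface the structure group is abelian, and the constraint prescribes two periods of a one-form. In higher dimensions there is no such formula for the kernel, and three difficulties appear. The kernel may be lost when energy concentrates. The constraint may be singular, because the kernel can jump. And the minimizer may be abnormal, that is, the energy may drop out of the multiplier rule.

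We pass to the quotient of $M$ by a large finite group of translations along the fibers of $u$. The quotient is a long cylinder with its ends identified. On this cylinder the twisted Cauchy-Riemann operator has an $n\times n$ monodromy matrix, and we prescribe one of its eigenvalues. (Floquet multipliers of Dirac operators on tori are a familiar tool in surface theory \cite{Ta}.) The eigenvalue is bounded through the holonomies of the circles of the cylinder. In nonpositive curvature these obey a sharp inequality of isoholonomic type, in the sense of \cite{Mo}, and this excludes concentration. Near equality, condition (G) makes the eigenvalue simple. Abnormal minimizers are excluded by a two-dimensional version of Goh's condition from control theory \cite{Goh,AS}.

\begin{rmk}
The translations of $M$ are essential to the proof. We do not settle the existence problem for domains of higher genus, or for classes that do not factor through a circle.
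\end{rmk}

Section 2 reduces the equations to a cylinder and sets up the configuration space. Section 3 contains the main estimates. In Section 4 we construct test maps, and in Section 5 we prove the multiplier rule. The results above are proved in Section 6.

\section{Euler-Lagrange equations and configuration space}

\subsection{Euler-Lagrange equations}
We write $\langle\cdot,\cdot\rangle$ for real and Hermitian products, and $(\cdot,\cdot)$ for the complex bilinear extension of the metric of $N$. Mean values are denoted by $\avg$. With $R(V,W)=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$, the Euler-Lagrange equations of \eqref{action} are
\begin{equation}\label{EL}
\alpha\operatorname{tr}\nabla\big((1+|d\phi|^2)^{\alpha-1}d\phi\big)=\cR(\phi,\psi),\qquad\slashed D\psi=0,
\end{equation}
where $\langle\cR(\phi,\psi),V\rangle=\frac12\sum_\beta\re\langle e_\beta\cdot R(V,d\phi(e_\beta))\psi,\psi\rangle$ for an orthonormal frame $\{e_\beta\}$ of $M$; see \cite{CJLW,JZ1,JZ2}.

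Let $Z=\C/2\pi i\Z$, with coordinate $z=x+iy$. Given $\varpi\in\C$ with $T:=\re\varpi>0$, let $X=Z/\varpi\Z$, a torus of area $2\pi T$. We identify maps on $X$ with $\varpi$-periodic maps on $Z$. For $\phi:X\to N$ and a parameter $\lambda>0$, put
\[
E_x=\frac12\int_X|\phi_x|^2,\quad E_y=\frac12\int_X|\phi_y|^2,\quad E=E_x+E_y,\quad
E^\alpha=\frac12\int_X(1+\lambda^2|d\phi|^2)^\alpha .
\]
The operator $D=\nabla_x+i\nabla_y$ acts on sections of $\phi^*TN\otimes\C$ over $Z$. A section $\sigma$ has \emph{multiplier} $\Lambda$ if $\sigma(z+\varpi)=\Lambda\sigma(z)$. We look for $\phi\in W^{1,2\alpha}(X,N)$ and sections $\sigma,\hat\sigma\in W^{1,4/3}_{loc}\subset L^4_{loc}$, with multipliers $\Lambda$ and $\Lambda^{-1}$, such that
\begin{equation}\label{reduced}
D\sigma=D\hat\sigma=0,\qquad
dE^\alpha_\phi(V)+\re\int_X\big(R(V,\phi_x+i\phi_y)\sigma,\hat\sigma\big)=0
\end{equation}
for all bounded $W^{1,2\alpha}$ sections $V$ of $\phi^*TN$ over $X$.

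\begin{lem}\label{reduction}
Let $M=\R^m/\Gamma$ be a flat spin torus and let $u\in\Gamma^*$ be primitive. There are $\varpi_1,\Lambda\in\C$ with $\re\varpi_1>0$ and $0<\log|\Lambda|\le C(M)/|u|$ such that the following holds for every integer $k\ge1$. Put $\varpi=k\varpi_1$ and $\lambda=T|u|$. There is an affine submersion $p_k:M\to X$ with $x\circ p_k=Tu$ such that every solution of \eqref{reduced} gives a weak solution $(\phi\circ p_k,\psi)$ of \eqref{EL}. This solution is coupled if $dE^\alpha_\phi\ne0$, it is smooth if $\alpha=1$, and
\begin{equation}\label{energyM}
\int_M|d(\phi\circ p_k)|^2=\pi^{-1}\operatorname{Vol}(M)|u|^2\,T\,E(\phi).
\end{equation}
\end{lem}

\begin{proof}
Spinors on $M$ are spinors on $\R^m$ which transform under $\Gamma$ by a character $(-1)^\ell$, where $\ell\in\Gamma^*$ is determined modulo $2\Gamma^*$. Fix two linearly independent representatives, and let $\ell$ be one of them which is not parallel to $u$. Complete $u$ to a basis $u,w$ of $\Gamma^*\cap\operatorname{span}(u,\ell)$. Then $(u,w):\Gamma\to\Z^2$ is onto and the character factors through it. Let $\epsilon_1,\epsilon_2\in\{\pm1\}$ be its values at $(1,0)$ and $(0,1)$. Write $w=w^\perp+cu$ with $w^\perp\perp u$. Then $0<|w^\perp|\le|\ell|$. Define
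\[
p_k=2\pi k\Big(\frac{|w^\perp|}{|u|}\,u+iw^\perp\Big),\qquad
\varpi_1=2\pi\Big(\frac{|w^\perp|}{|u|}-ic\Big),\qquad
\Lambda=\epsilon_1e^{j\varpi_1},
\]
where $j\in\{\frac12,1\}$ satisfies $e^{2\pi ij}=\epsilon_2$. The bounds for $\log|\Lambda|$ follow. On $\Gamma$ we have $p_k=\varpi u+2\pi ikw$, so $p_k$ descends to $M$. The real and imaginary parts of $p_k$ have gradients $\lambda e_1$ and $\lambda e_2$ with $e_1,e_2$ orthonormal. This gives \eqref{energyM}.

Choose a constant unit spinor $\Psi_+$ with $e_2\cdot\Psi_+=ie_1\cdot\Psi_+$, and put $\Psi_-=e_1\cdot\Psi_+$. Then $\Psi_-\perp\Psi_+$, $e_1\cdot\Psi_-=-\Psi_+$ and $e_2\cdot\Psi_-=i\Psi_+$. The sections $s=e^{-jz/k}\sigma$ and $\hat s=e^{jz/k}\hat\sigma$ over $\C$ are annihilated by $D$. Under translation by $\varpi$ and $2\pi ik$, both change by the factors $\epsilon_1$ and $\epsilon_2$. Hence
\[
\psi=\lambda^{-1/2}\big(\Psi_+\otimes s+\Psi_-\otimes\overline{\hat s}\,\big)\circ p_k
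\]
is a twisted spinor on $M$. The Clifford relations and the skew-symmetry of $R$ give
\begin{equation}\label{force}
\slashed D\psi=\lambda^{1/2}\big(\Psi_-\otimes Ds-\Psi_+\otimes\overline{D\hat s}\big)=0,\qquad
\langle\cR,V\rangle=\re\big(R(V,\phi_x+i\phi_y)s,\hat s\big).
\end{equation}
Since $s\otimes\hat s=\sigma\otimes\hat\sigma$, the system \eqref{EL} is the pull-back of \eqref{reduced}.

For $\alpha=1$, the same formulas define a weakly Dirac-harmonic map of class $W^{1,2}\times W^{1,4/3}$ on the spin surface $\C/(\varpi\Z+2\pi ik\Z)$ with metric $\lambda^{-2}|dz|^2$. Every weakly Dirac-harmonic map of this class from a closed spin surface to a closed manifold is smooth \cite{WX}. So $\phi$, $\sigma$ and $\hat\sigma$ are smooth.
\end{proof}

\subsection{The assumptions on the target}

\begin{lem}\label{gap}
A nonflat $N$ satisfies {\rm(G)} if $n\le3$, or if its sectional curvature $K$ is everywhere nonpositive or everywhere nonnegative.
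\end{lem}

\begin{proof}
For $n\le3$ we have $h_2\le0$, so $\nu_N\le\kappa$. In the other cases let $k_0=\max|K|$, so that $0<k_0\le\kappa$. Write $R=\pm\frac{k_0}2R_1+R_2$, where $R_1$ has constant curvature one and the sectional curvatures of $R_2$ lie in $[-\frac{k_0}2,\frac{k_0}2]$.

We use Berger's estimate (see \cite{Ka}) in the following form. Let $B(a,b,c,d)=\langle R_2(a,b)d,c\rangle$ and $S(a,c;b,d)=\frac12\big(B(a,b,c,d)+B(c,b,a,d)\big)$. The tensor $S$ is symmetric in each of its two pairs, and $|S(a,a;b,b)|\le\frac{k_0}2$ for unit vectors. The norm of a symmetric bilinear form is attained on the diagonal. Using this twice, we get $|S|\le\frac{k_0}2$ on all unit vectors. The Bianchi identity gives
\[
\tfrac32B(a,b,c,d)=S(a,c;b,d)-S(a,d;b,c),
\]
so $\|R_2(v_1,v_2)\|\le\frac23k_0$. As $\nu(R_1(v_1,v_2))\le1$, we conclude that $\nu_N\le\frac12k_0+\frac43k_0\le\frac{11}6\kappa$.
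\end{proof}

Let $\Hol$ be the holonomy group of $N$. Its identity component $\Hol^0$ consists of the parallel transports along null-homotopic loops. We refer to \cite[Chapter 10]{Bes} for the facts on holonomy used in this paper.

\begin{lem}\label{admissible}
Suppose $N$ satisfies {\rm(G)}. Every loop is admissible if $\Hol=\Hol^0$, or if $\Hol^0=SO(n)$ and $n\ge3$. If $K<0$, every loop is admissible, except possibly when the universal cover is K\"ahler and the loop acts on it antiholomorphically.
\end{lem}

\begin{proof}
Base the loop at a point carrying an extremal line, and let $g$ be its parallel transport. By appending a null-homotopic loop we can multiply $g$ by any element of $\Hol^0$. So the loop is admissible if $g\in\Hol^0$. An extremal line is isotropic, being an eigenline of a skew-symmetric map for a nonzero eigenvalue. For $n\ge3$ the group $SO(n)$ is transitive on isotropic lines. This proves the first assertion.

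If $K<0$, then $N$ is locally irreducible and not Ricci-flat, and it has rank one if it is locally symmetric. By Berger's classification, $\Hol^0$ is one of
\[
SO(n)\ (n\ge3),\qquad U(n/2),\qquad Sp(n/4)\cdot Sp(1)\ (n\ge8),\qquad Spin(9)\ (n=16).
\]
The element $g$ normalizes $\Hol^0$. The last two groups have only inner automorphisms and contain their centralizer $\{\pm1\}$ in $O(n)$, so in these cases $g\in\Hol^0$. In the case of $U(n/2)$, the element $g$ either reverses the complex structure or belongs to $U(n/2)$.
\end{proof}

\subsection{Configuration space}
From now on $N$ satisfies (G). Multiplying its metric by a constant only rescales $\lambda$ and $\hat\sigma$ in \eqref{reduced}. In studying \eqref{reduced}, we may therefore assume
\begin{equation}\label{normal}
\kappa=2\pi,\qquad \nu_N=(2-2\vartheta)\kappa\quad\text{with }0<\vartheta\le1 .
\end{equation}
Embed $N$ isometrically in $\R^L$. Let $\pi_N$ be the nearest point projection and $P(q)$ the orthogonal projection onto $T_qN$. Unless stated otherwise, constants $C$ depend only on $N\subset\R^L$. The number $\delta>0$ is fixed and sufficiently small, again depending only on $N\subset\R^L$. We assume $T\ge2$.

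Let $Q_t=\{t\le x\le t+1\}\subset Z$ and $E(\phi;Q_t)=\frac12\int_{Q_t}|d\phi|^2$. The set
\[
\cA_\delta=\{\phi\in W^{1,2}(X,N):E(\phi;Q_t)\le\delta\text{ for all }t\in\R\}
\]
is closed under weak convergence. As in \cite{ScU}, we mollify $\phi\in\cA_\delta$ at a scale $r\le\frac12$. By the Poincar\'e inequality the result lies within $C\sqrt\delta$ of $N$. Composing with $\pi_N$ gives mutually homotopic smooth maps $\phi^r\in\cA_{2\delta}$, and $\phi^r\to\phi$ in $W^{1,2}$ as $r\to0$. We define the homotopy class of $\phi$ to be that of $\phi^{1/2}$. It is the usual class when $\phi$ is continuous, and it is locally constant on $\cA_\delta$ in the $L^2$ topology.

Extend the pull-back connection to all $\C^L$-valued functions by $\nabla=d+(2P-1)dP$, where $P=P(\phi)$. This connection is metric and commutes with $P$. Thus
\[
D=\pt_x+i\pt_y+\omega,\qquad|\omega|\le C|d\phi|,
\]
with $\omega$ skew-symmetric. Put $\|\sigma\|_*=\sup_te^{-|t|/2}\|\sigma\|_{L^4(Q_t)}$ and
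\[
\cH(\phi)=\{\sigma\in W^{1,4/3}_{loc}(Z,\C^L):P\sigma=\sigma,\ D\sigma=0,\ \|\sigma\|_*<\infty\}.
\]
The \emph{monodromy} $\cM(\phi)$ is the automorphism $\sigma\mapsto\sigma(\cdot+\varpi)$ of $\cH(\phi)$. Its eigenvalues are always counted with algebraic multiplicity.

\begin{lem}\label{monodromy}
Let $\phi\in\cA_{2\delta}$.
\begin{itemize}
\item[(1)] $\dim\cH(\phi)=n$, and the eigenvalues of $\cM(\phi)$ are continuous under weak $W^{1,2}$ convergence in $\cA_{2\delta}$.
\item[(2)] An eigenvector for a simple eigenvalue can be chosen to be continuous in $\|\cdot\|_*$ under strong $W^{1,2}$ convergence. If $P\in L^\infty(X)$ and $\omega\in L^2(X)$ depend smoothly on parameters, so do this eigenvalue and eigenvector.
\item[(3)] If $\Lambda$ is a simple eigenvalue, so is $\Lambda^{-1}$. The eigenvectors $\sigma,\hat\sigma$ can be normalized by $(\sigma,\hat\sigma)\equiv1$.
\end{itemize}
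\end{lem}

\begin{proof}
Suppose $\sup_te^{-|t|/2}\|f\|_{L^{4/3}(Q_t)}\le1$. There is a unique solution $Gf$ of $(\pt_x+i\pt_y)Gf=f$ with $\|Gf\|_*<\infty$ and $\avg_{Q_0}Gf=0$, and it satisfies $\|Gf\|_{W^{1,4/3}(Q_t)}\le Ce^{|t|/2}$. Indeed, convolve $f$ with $\frac1{4\pi}(\coth\frac z2-\operatorname{sgn}x)$ and add a primitive of $\avg_yf$. The kernel has a simple pole and decays like $e^{-|x|}$, so the bound follows from the Calder\'on-Zygmund inequality. Uniqueness holds because holomorphic functions on $Z$ with finite norm $\|\cdot\|_*$ are constant.

By H\"older's inequality, $\|G(\omega\sigma)\|_*\le C\sqrt\delta\|\sigma\|_*$. So the $\C^L$-valued solutions of $D\sigma=0$ with finite norm are exactly
\[
Sv=(1+G\omega)^{-1}v,\quad v\in\C^L,\qquad\text{and}\quad\avg_{Q_0}Sv=v,\quad\|Sv-v\|_*\le C\sqrt\delta|v|.
\]
In the coordinate $v$, multiplication by $P(\phi)$ and translation by $\varpi$ are the commuting matrices
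\[
\mathbf Pv=\avg_{Q_0}P(\phi)Sv,\qquad\mathbf Mv=\avg_{Q_0}(Sv)(\cdot+\varpi).
\]
By the Poincar\'e inequality, the idempotent $\mathbf P$ is within $C\sqrt\delta$ of $P(q)$ for some $q\in N$. It therefore has rank $n$, and $\dim\cH(\phi)=n$. The eigenvalues of $\cM(\phi)$ are the nonzero eigenvalues of $\mathbf{MP}$.

If $\phi_l\rightharpoonup\phi$, then $\omega_l\rightharpoonup\omega$ in $L^2(X)$. The functions $S_lv$ are bounded in $W^{1,4/3}_{loc}$, hence precompact in $L^2_{loc}$. Every limit solves $D\sigma=0$, has finite norm and has mean $v$ on $Q_0$, so it equals $Sv$. Thus $\mathbf M_l\mathbf P_l\to\mathbf{MP}$, which proves (1). Since $S$ depends analytically on $\omega\in L^2(X)$, assertion (2) follows from perturbation theory for matrices.

For two solutions, the function $(Sv,Sv')\in W^{1,1}_{loc}$ is holomorphic on $Z$. Its mean over $Q_0$ is therefore unchanged by translations. This mean is a bilinear form in $v,v'$ which is within $C\sqrt\delta$ of the standard one, hence nondegenerate. Tangent and normal solutions are orthogonal for it. So $\cM(\phi)$ preserves a nondegenerate form on $\cH(\phi)$, which puts the generalized eigenspaces for $\Lambda$ and $\Lambda^{-1}$ in duality. Finally, $(\sigma,\hat\sigma)$ is a holomorphic function on $X$, so it is constant. This proves (3).
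\end{proof}

Given a loop $\gamma$ and a number $\Lambda$ with $\mu:=\log|\Lambda|>0$, our configuration space is
\begin{equation}\label{config}
\cF=\{\phi\in\cA_\delta\cap W^{1,2\alpha}:\phi\text{ is homotopic to }\gamma(x/T),\ \Lambda\text{ is an eigenvalue of }\cM(\phi)\}.
\end{equation}
By Lemma \ref{monodromy}, it is closed under weak convergence in $W^{1,2\alpha}$.

\section{Estimates for the monodromy}

Put $\eta=C_1\delta^{1/4}$, where $C_1$ is a sufficiently large constant. It is chosen before $\delta$, so $\eta$ is as small as we wish. For $a,\hat a\in T_qN\otimes\C$, let $\|R(a,\hat a)\|$ denote the maximum of $|(R(v_1,v_2)a,\hat a)|$ over orthonormal pairs in $T_qN$. The aim of this section is the following theorem.

\begin{thm}\label{estimates}
Let $\phi\in\cA_\delta$, and let $\Lambda$ be an eigenvalue of $\cM(\phi)$ with $\mu=\log|\Lambda|>0$.
\begin{itemize}
\item[(1)] $\mu\le(1+\eta)E_y+\eta E_x$.
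\item[(2)] If $K\le0$, then $\varepsilon:=E-\mu\ge0$, and for all $t$
\[
E(\phi;Q_t)\le2\varepsilon+E/T+C\sqrt{\varepsilon E}.
\]
\item[(3)] If $E\le(1+\eta)\mu$, then $\Lambda$ is simple, and the normalized eigenvectors of Lemma \ref{monodromy}(3) satisfy $\int_X\|R(\sigma,\hat\sigma)\|\ge\pi\mu$.
\end{itemize}
\end{thm}

We prepare the proof in two subsections, in which $\phi\in\cA_{2\delta}$ is smooth. Set
\[
e(x)=\frac12\int_0^{2\pi}|\phi_y|^2dy,\qquad f(x)=\int_0^{2\pi}|\phi_x||\phi_y|\,dy .
\]
Both functions are $T$-periodic, and their integrals over unit intervals are at most $2\delta$.

\subsection{Holonomy of the circles}
Choose a parallel orthonormal frame along $x\mapsto\phi(x,0)$. In this frame, let $\hol(x)\in SO(n)$ be the parallel transport around the loop $\phi(x,\cdot)$. We use the standard variation formula: the derivative of the holonomy along a family of loops is the integral over the loop of the transported curvature (see for instance \cite{CVS}). In particular $\|\hol'\|\le\kappa f$.

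\begin{lem}\label{holonomy}
We have $\hol=\exp(-2\pi\Theta)$ for a smooth skew-symmetric $\Theta(x)$ with $\|\Theta\|\le C\delta$ and $\|\Theta'\|\le Cf$. The eigenvalues $h_1\ge h_2\ge\cdots$ of $H=-i\Theta$ satisfy
\begin{equation}\label{h12}
h_1\le(1+\eta)e,\qquad h_1+h_2\le(2-2\vartheta+\eta)e .
\end{equation}
For $a,\hat a\in T_{\phi(x,0)}N\otimes\C$,
\begin{equation}\label{Haa}
|(Ha,\hat a)|\le\Big(\frac1{2\pi}\|R(a,\hat a)\|+\eta|a||\hat a|\Big)e .
\end{equation}
If $K\le0$, the sharp inequality $h_1\le e$ holds.
\end{lem}

\begin{proof}
Suppose first that $e(x)\le\sqrt\delta$. The loop has length at most $\sqrt{4\pi e}$, so it has a center of mass $q$. It can then be written as $\exp_qv(y)$ with $\int v\,dy=0$. By Wirtinger's inequality, the cone $(r,y)\mapsto\exp_q(rv(y))$, $0\le r\le1$, has area at most
\[
(1+C\sqrt e)\,\frac12\int|v||v'|\,dy\le(1+C\sqrt e)\,e .
\]
Apply the variation formula to the loops $r=\mathrm{const}$. All transports take place along paths of length $O(\sqrt e)$, so
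\begin{equation}\label{cone}
1-\hol(x)=\int_{\rm cone}R_{\phi(x,0)}(v_1,v_2)\,d\mathrm{Area}+O(e^{3/2}).
\end{equation}
Here $v_1,v_2$ is an orthonormal pair at $\phi(x,0)$ depending on the point of the cone.

Every unit interval contains a point with $e\le2\delta$. Together with \eqref{cone} and $\|\hol'\|\le\kappa f$, this gives $\|\hol-1\|\le C\delta$ for all $x$. We define $\Theta$ by the principal logarithm, and the first assertion follows. Where $e\le\sqrt\delta$, the left side of \eqref{cone} may be replaced by $2\pi\Theta$. Applying the seminorms $\|B\|$, $\nu(B)$ and $|(Ba,\hat a)|$ and using \eqref{normal}, we obtain \eqref{h12} and \eqref{Haa}. Where $e\ge\sqrt\delta$, these inequalities hold because $\|\Theta\|\le C\delta\le C\sqrt\delta\,e$.

Now let $K\le0$ and let $x$ be arbitrary. The loop $\phi(x,\cdot)$ is homotopic to a short one, so it lifts to the universal cover. There it has a center of mass $q$, and we form the same cone. Lengths of Jacobi fields are convex. Hence $|v'|\le|\phi_y|$ and $|\pt_y\exp_q(rv)|\le r|\phi_y|$, and the area of the cone is at most
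\[
\frac12\int|v||\phi_y|\,dy\le\frac12\|v'\|_{L^2}\|\phi_y\|_{L^2}\le e .
\]
The holonomies of the loops $r=\mathrm{const}$ form a path from $1$ to $\hol(x)$ whose length in the operator norm is at most $\kappa e=2\pi e$. So $\hol(x)$ turns every unit vector through an angle of at most $2\pi e$. Its largest rotation angle is $2\pi h_1<\pi$, and therefore $h_1\le e$.
\end{proof}

\subsection{Reduction to an ordinary differential equation}
For a function $\sigma:Z\to\C^n$ we write $\sigma=a+b$ with $a(x)=\avg_y\sigma$, and we put $\|\sigma(x)\|^2=\avg_y|\sigma(x,y)|^2$.

\begin{lem}\label{ode}
There are absolute constants $\varepsilon_0,C>0$ with the following property. Let $\sigma$ be a smooth solution of
\begin{equation}\label{model}
\sigma_x+i\sigma_y=W(x)\sigma-A(x,y)\sigma
\end{equation}
with $\|\sigma(x)\|=O(e^{|x|/2})$. Suppose that $\|W\|\le\varepsilon$, $\|A(x,y)\|\le F(x)$ and $\int_t^{t+1}F\le\varepsilon$ for all $t$, where $\varepsilon\le\varepsilon_0$. Then
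\[
\|b(x)\|\le C\tilde F(x)|a(x)|,\qquad\text{where}\quad\tilde F(x)=\int_\R e^{-|x-t|/8}F(t)\,dt\le C\varepsilon .
\]
\end{lem}

\begin{proof}
The number $J(x)=\sup_te^{-5|x-t|/8}\|\sigma(t)\|$ is finite, and $J(t)\le e^{5|x-t|/8}J(x)$. Let $b_\pm$ be the parts of $\sigma$ with positive and negative Fourier modes in $y$. Since $W$ preserves the modes, \eqref{model} gives
\[
\pm\frac d{dx}\|b_\pm\|\ge\frac34\|b_\pm\|-F\|\sigma\|
\]
almost everywhere. Integrating from $\pm\infty$ and using the growth condition, we get
\[
\|b(x)\|\le\int_\R e^{-3|x-t|/4}F(t)\|\sigma(t)\|\,dt\le\tilde F(x)J(x).
\]
Moreover $|a'|\le(\varepsilon+F)\|\sigma\|$. Together these give $\|\sigma(t)\|\le|a(x)|+C\varepsilon e^{5|x-t|/8}J(x)$ for all $t$. Hence $J(x)\le2|a(x)|$ if $\varepsilon_0$ is small.
\end{proof}

Extend the frame along $y=0$ by parallel transport in the $y$-direction, and multiply it on the right by $\exp(y\Theta(x))$. The result is a smooth orthonormal frame on $Z$, in which
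\[
\nabla_y=\pt_y+\Theta(x),\qquad\nabla_x=\pt_x+A(x,y),\qquad\|A(x,y)\|\le Cf(x).
\]
Indeed, before the multiplication the coefficient of $\nabla_x$ is bounded by the integral $\kappa f$ of the curvature, and the multiplication adds at most $2\pi\|\Theta'\|$.

In this frame, every $\sigma\in\cH(\phi)$ solves \eqref{model} with $W=H$. It is smooth and has the required growth, by elliptic estimates and the periodicity of $\phi$. Lemma \ref{ode} gives
\begin{equation}\label{bsmall}
\|b\|\le C\tilde f|a|\le C\delta|a| .
\end{equation}
So for each $x$ the map $\sigma\mapsto a(x)$ is injective, hence an isomorphism $\cH(\phi)\to\C^n$. In particular $b(x,\cdot)$ is a linear function of $a(x)$. Averaging \eqref{model} over $y$ now yields
\begin{equation}\label{aode}
a'=(H-\avg_yA+B)a,\qquad\|B(x)\|\le Cf(x)\tilde f(x),
\end{equation}
where $\avg_yA$ is real and skew-symmetric. The kernel $e^{-|t|/8}$ is comparable to its averages over unit intervals. Thus Young's inequality and the Cauchy-Schwarz inequality give
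\begin{equation}\label{Bsmall}
\int_0^T\|B\|\le C\int_0^T\Big(\int_t^{t+1}f\Big)^2dt\le C\delta\int_0^T\int_{Q_t}|\phi_x|^2\,dt\le\frac\eta2E_x .
\end{equation}

The component $a(x)$ has an intrinsic meaning. It is the orthogonal projection of $\sigma(x,\cdot)$ to the eigenspaces of $-i\nabla_y=-i\pt_y+H(x)$ with eigenvalues in $(-\frac12,\frac12)$. The loops at $x=0$ and $x=T$ differ only by a rotation of the parameter. Therefore $\cM(\phi)$ is conjugate to $U\Phi(T)$, where $U$ is unitary and $\Phi$ is the fundamental matrix of \eqref{aode} with $\Phi(0)=1$.

For an eigenvector with eigenvalue $\Lambda$ we thus have $|a(T)|=|\Lambda||a(0)|$. By \eqref{aode} and \eqref{Bsmall},
\begin{equation}\label{growth}
\Big|\log|\Lambda|-\int_0^T\frac{\langle Ha,a\rangle}{|a|^2}\,dx\Big|\le\frac\eta2E_x .
\end{equation}
Two independent solutions of \eqref{aode} satisfy $(\log|a_1\wedge a_2|)'\le h_1+h_2+2\|B\|$. This bounds the norm of the second exterior power of $U\Phi(T)$. By \eqref{h12}, any two of the $n$ eigenvalues of $\cM(\phi)$ therefore satisfy
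\begin{equation}\label{two}
\log|\Lambda_1\Lambda_2|\le(2-2\vartheta+\eta)E .
\end{equation}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Theorem \ref{estimates}]
We use the smooth approximations $\phi^r\in\cA_{2\delta}$. By Lemma \ref{monodromy}, the eigenvalues of $\cM(\phi^r)$ converge to those of $\cM(\phi)$. So it suffices to prove (1) and (2) for smooth maps in $\cA_{2\delta}$. For these, \eqref{growth} gives
\begin{equation}\label{muh}
\mu\le\int_0^Th_1+\eta E_x,
\end{equation}
and (1) follows from \eqref{h12}.

If $K\le0$, then $h_1\le e$, and \eqref{muh} reads
\[
(1-\eta)E_x+\int_0^T(e-h_1)\le E-\mu=\varepsilon .
\]
Hence $\varepsilon\ge0$, $E_x\le2\varepsilon$ and $E(\phi;Q_t)\le2\varepsilon+\max h_1$. The function $h_1$ is $T$-periodic and its minimum is at most $E/T$. Its oscillation is at most $C\int_0^Tf\le C\sqrt{E_xE_y}\le C\sqrt{\varepsilon E}$. This proves (2).

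Now let $E\le(1+\eta)\mu$. Inequality \eqref{two} passes to the limit, and its right side is smaller than $2\mu$ because $\eta$ is small. So $\Lambda$ is simple. By Lemma \ref{monodromy}(2), the normalized eigenvectors for $\phi^r$ can be chosen to converge to $\sigma,\hat\sigma$ in $L^4_{loc}$. It remains to prove $\int_X\|R(\sigma,\hat\sigma)\|\ge\pi\mu$ for a smooth $\phi\in\cA_{2\delta}$ with $E\le(1+2\eta)\mu$.

Write $\sigma=a+b$ and $\hat\sigma=\hat a+\hat b$, and define
\[
p=a/|a|,\qquad\hat p=\overline{\hat a}/|\hat a|,\qquad q=\langle Hp,p\rangle,\qquad\hat q=\langle H\hat p,\hat p\rangle .
\]
Since $\overline H=-H$, applying \eqref{growth} to $\Lambda$ and $\Lambda^{-1}$ gives $\int_0^T(q+\hat q)\ge2\mu-\eta E$. By \eqref{h12} we have $q,\hat q\le h_1\le(1+\eta)e$. So the function $d=2(1+\eta)e-q-\hat q$ is nonnegative, and $\int_0^Td\le C\eta\mu$. Let
\[
I=\{x\in[0,T]:e(x)>0,\ d(x)\le\sqrt\eta\,e(x)\}.
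\]
The integral of $e$ over $[0,T]\setminus I$ is at most $C\sqrt\eta\,\mu$, while $E_y\ge(1-C\eta)\mu$ by (1). Thus $\int_Ie\ge\mu/2$. On $I$ we have
\[
q,\hat q\ge(1-\sqrt\eta)e,\qquad h_1-q\le\sqrt\eta\,e,\qquad h_1-\hat q\le\sqrt\eta\,e .
\]
In particular $e\le2h_1\le C\delta\le1$ on $I$, so $|I|\ge\mu/2$. By \eqref{h12}, we also have on $I$
\[
h_1-h_2=2h_1-(h_1+h_2)\ge\vartheta e .
\]
Consequently, the components of $p$ and $\hat p$ orthogonal to the top eigenline of $H$ have squared length at most $\sqrt\eta/\vartheta$. It follows that
\[
\frac{|(Ha,\hat a)|}{|a||\hat a|}=|\langle Hp,\hat p\rangle|\ge\Big(1-\frac{2\sqrt\eta}\vartheta\Big)h_1\ge\frac34e\qquad\text{on }I.
\]
By \eqref{Haa}, $\|R(a,\hat a)\|\ge4|a||\hat a|$ at $\phi(x,0)$ for $x\in I$.

For such $x$ the loop has length at most $C\sqrt\delta$, and $\|\Theta\|\le C\delta$. So the components of $R$ in our frame vary by at most $C\sqrt\delta$ along the loop. With \eqref{bsmall} we obtain
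\[
\avg_y\|R(\sigma,\hat\sigma)\|\ge2|a||\hat a|\ge|a||\hat a|+\|b\|\|\hat b\|\ge|\avg_y(\sigma,\hat\sigma)|=1 .
\]
Integration over $I$ finishes the proof.
\end{proof}

\section{Test maps}

We show that $\cF$ is not empty and contains maps of energy close to $\mu$. Over most of the cylinder, the test map runs around a small circle in a plane of largest curvature. The homotopy class is carried by the remaining short piece.

\begin{thm}\label{test}
Fix an admissible loop $\gamma$ and a number $\Lambda$ with $\mu=\log|\Lambda|>0$. For all large $T$ there is a smooth $\phi_T\in\cF$ with the following property. As $T\to\infty$, the function $T|d\phi_T|^2$ stays bounded, and it tends to $\mu/\pi$ uniformly outside a subset of $X$ of area $O(\sqrt T)$.
\end{thm}

\begin{proof}
In this proof, constants may depend on $\gamma$ and $\Lambda$. After a free homotopy, $\gamma$ is based at a point $q$ and its parallel transport $g$ preserves the extremal line $\C a_0$ of an orthonormal pair $v_1,v_2\in T_qN$. Put $H_0=-iR(v_1,v_2)/2\pi$. By \eqref{normal}, $H_0a_0=a_0$, and the other eigenvalues of $H_0$ are at most $1-2\vartheta$.

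By the Ambrose-Singer theorem, $\exp(itH_0)\in\Hol^0$ for all $t\in\R$. After appending a null-homotopic loop to $\gamma$, we may therefore assume
\[
ga_0=\frac\Lambda{|\Lambda|}a_0 .
\]
We parametrize $\gamma$ smoothly on $[0,1]$ so that it is constant near the endpoints.

Let $T'=T-\sqrt T$. Choose a smooth function $0\le\chi\le1$ with support in $(0,T')$, with $\chi=1$ on $[1,T'-1]$ and $|\chi'|\le2$. Then $c_T=T^{-1}\int\chi^2\to1$. For $\zeta\in\C$ with $|\zeta-\mu|\le T^{-1/4}$, define real numbers $s,t$ by $c_Ts(1-it)=\zeta$. Thus $s\to\mu$ and $t\to0$, uniformly in $\zeta$. Set
\[
\phi^\zeta(x,y)=
\begin{cases}
\exp_q\Big(\sqrt{\frac s{\pi T}}\,\chi(x)\big(\cos(y+tx)v_1+\sin(y+tx)v_2\big)\Big),&0\le x\le T',\\[4pt]
\gamma\big((x-T')/\sqrt T\big),&T'\le x\le T.
\end{cases}
\]
This map is constant near $x=0$, $T'$ and $T$, so it defines a smooth map on $X$. It is homotopic to $\gamma(x/T)$, its differential behaves as stated in the theorem, and it lies in $\cA_\delta$ for large $T$. It remains to choose $\zeta$.

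For $0\le x\le T'$ we use the frame obtained by radial parallel transport from $q$. In normal coordinates $\xi$ its connection form is $\frac12R_q(\xi,d\xi)+O(|\xi|^2|d\xi|)$. The pull-back of this form is
\[
\frac sT\chi^2\,iH_0\,(dy+t\,dx)+O(T^{-3/2}).
\]
We continue the frame by parallel transport along $\gamma$, and in the same way over the other periods. Then $D\sigma=0$ takes the form \eqref{model} with $W=O(T^{-1})$ and $A=O(T^{-3/2})$ on $Z$, and
\[
W=\frac sT(1-it)\chi^2H_0\quad\text{on }[0,T].
\]
By Lemma \ref{ode}, a section $\sigma\in\cH(\phi^\zeta)$ is determined by $a(0)$, and $a'=Wa+O(T^{-3/2})|a|$. Gronwall's inequality gives $a(T)=(e^{\zeta H_0}+O(T^{-1/2}))a(0)$. The frames at $x=0$ and $x=T$ are independent of $y$ and differ by $g$. Hence $\cM(\phi^\zeta)$ is conjugate to
\[
ge^{\zeta H_0}+O(T^{-1/2}).
\]

The matrix $ge^{\zeta H_0}$ preserves $\C a_0$ and its orthogonal complement. It acts on $\C a_0$ by $\Lambda e^{\zeta-\mu}$, and its norm on the complement is at most $e^{(1-2\vartheta)\re\zeta}$. So $\cM(\phi^\zeta)$ has a unique eigenvalue of largest modulus, and this eigenvalue has the form
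\[
\Lambda e^{\zeta-\mu+r(\zeta)},\qquad|r(\zeta)|\le CT^{-1/2}.
\]
By Lemma \ref{monodromy}(1), $r$ is continuous. For large $T$, the map $\zeta\mapsto\mu-r(\zeta)$ sends the disc $|\zeta-\mu|\le T^{-1/4}$ to itself. By Brouwer's theorem it has a fixed point $\zeta$, and we take $\phi_T=\phi^\zeta$.
\end{proof}

\section{The Lagrange multiplier}

Even at a simple eigenvalue, the differential of our constraint need not be surjective. We therefore use second variations. As in the derivation of Goh's condition \cite{Goh,AS}, rapidly oscillating variations show that a nonzero curvature term rules out abnormal minimizers.

\begin{thm}\label{multiplier}
Let $T>2\mu$, and let $\phi$ minimize $E^\alpha$ in $\cF$. Suppose that $\phi\in\cA_{\delta/2}$, that $\Lambda$ is simple, and that the normalized eigenvectors satisfy $\int_X\|R(\sigma,\hat\sigma)\|>0$. Then $(\phi,\sigma,c\hat\sigma)$ solves \eqref{reduced} for some $c\in\C$.
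\end{thm}

We keep these assumptions throughout the section. Let $\mathcal V=W^{1,2\alpha}\cap L^\infty(X,\R^L)$. For small $V\in\mathcal V$, the map $\phi_V=\pi_N(\phi+V)$ lies in $\cA_\delta$ and is homotopic to $\phi$. Write the eigenvalue of $\cM(\phi_V)$ near $\Lambda$ as $\Lambda e^{\zeta(V)}$, with $\zeta(0)=0$. By Lemma \ref{monodromy}(2), $\zeta$ is smooth near $0$ on every finite-dimensional subspace of $\mathcal V$. The same is true of $V\mapsto E^\alpha(\phi_V)$.

\begin{lem}\label{variation}
For $V\in\mathcal V$ and $P=P(\phi)$ we have
\begin{align}
2\pi\,d\zeta_0(V)&=-\int_X\big(R(PV,\phi_x+i\phi_y)\sigma,\hat\sigma\big),\label{first}\\
2\pi\,d^2\zeta_0(V,V)&=-\int_X\big(R(PV,P(V_x+iV_y))\sigma,\hat\sigma\big)+O(\|V\|_{L^\infty}^2).\label{second}
\end{align}
The constant in the error term depends on $\phi$ and $X$, but not on $V$.
\end{lem}

\begin{proof}
Put $\phi_t=\phi_{tV}$, and let $U_t$ be the pointwise parallel transport along $s\mapsto\phi_s$, $0\le s\le t$. On tangent sections, $U_t^{-1}D_{\phi_t}U_t=D+\beta_t$ with
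\[
\beta_t=\int_0^tU_s^{-1}R\big(\pt_s\phi_s,(\pt_x+i\pt_y)\phi_s\big)U_s\,ds .
\]
This is a pointwise identity in the first derivatives of $\phi$ and $V$, so it holds for Sobolev maps. With dots denoting $t$-derivatives at $0$,
\[
\dot\beta=R(PV,\phi_x+i\phi_y),\qquad\ddot\beta=R(PV,P(V_x+iV_y))+O(|V|^2|d\phi|).
\]
Let $\zeta_t=\zeta(tV)$, and write the eigenvector of $\cM(\phi_t)$ as $e^{\zeta_tx/T}U_t\rho_t$. Then $\rho_t$ is a section of $\phi^*TN\otimes\C$ with multiplier $\Lambda$, which depends smoothly on $t$ in $L^4_{loc}$. We normalize it by $\avg_X(\rho_t,\hat\sigma)=1$, so that $\rho_0=\sigma$. It satisfies
\begin{equation}\label{rho}
(D+\beta_t+\zeta_t/T)\rho_t=0 .
\end{equation}
Pair this equation with $\hat\sigma$ and integrate over $X$. Since $D\hat\sigma=0$, we get
\begin{equation}\label{zeta}
2\pi\zeta_t=-\int_X(\beta_t\rho_t,\hat\sigma).
\end{equation}
One differentiation gives \eqref{first}, and $|\dot\zeta|\le C\|V\|_{L^\infty}$.

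Multiplication by $\omega\in L^2$ is compact from $W^{1,4/3}$ to $L^{4/3}$ on a fundamental domain. So on functions with multiplier $\Lambda$, the operator $D$ is a compact perturbation of the elliptic operator $\pt_x+i\pt_y$. A tangent section in its kernel belongs to $\cH(\phi)$ because $T>2\mu$, and is therefore a multiple of $\sigma$. Hence $\|\rho\|_{W^{1,4/3}}\le C\|D\rho\|_{L^{4/3}}$ for tangent sections with multiplier $\Lambda$ and $\int_X(\rho,\hat\sigma)=0$. By \eqref{rho}, $D\dot\rho=-(\dot\beta+\dot\zeta/T)\sigma$, so $\|\dot\rho\|_{L^4}\le C\|V\|_{L^\infty}$. Differentiating \eqref{zeta} twice gives
\[
2\pi\ddot\zeta=-\int_X(\ddot\beta\sigma+2\dot\beta\dot\rho,\hat\sigma),
\]
and \eqref{second} follows from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multiplier}]
For a finite-dimensional subspace $Y\subset\mathcal V$, let $\mathcal K_Y$ be the set of $(c_0,c)\in[0,\infty)\times\C$ with $c_0^2+|c|^2=1$ such that
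\[
Y\ni V\longmapsto c_0E^\alpha(\phi_V)+\re(c\,\zeta(V))
\]
has a critical point at $0$ whose Hessian has at most two negative eigenvalues. This set is compact.

We check by the usual penalty argument (compare \cite{Ar}) that $\mathcal K_Y$ is not empty. Fix a Euclidean norm on $Y$. For $l\in\mathbb N$, let $V_l$ minimize
\[
E^\alpha(\phi_V)+l|\zeta(V)|^2+|V|^4
\]
on a fixed small closed ball. Every limit point $V$ satisfies $\zeta(V)=0$ and $E^\alpha(\phi_V)+|V|^4\le E^\alpha(\phi)$. Since $\phi$ is a minimizer in $\cF$, it follows that $V_l\to0$. For large $l$, therefore, $V_l$ is a critical point of
\[
E^\alpha(\phi_V)+\re(c_l\zeta(V))+|V|^4,\qquad c_l=2l\,\overline{\zeta(V_l)} .
\]
The Hessian of this function at $V_l$ is nonnegative on $\ker d\zeta_{V_l}$, which has codimension at most two. Every limit point of $(1,c_l)/\sqrt{1+|c_l|^2}$ thus belongs to $\mathcal K_Y$.

Since $\mathcal K_{Y+Y'}\subset\mathcal K_Y\cap\mathcal K_{Y'}$, compactness gives a pair $(c_0,c)$ which lies in all the sets $\mathcal K_Y$. If $c_0>0$, then \eqref{first} shows that $(\phi,\sigma,-\frac c{2\pi c_0}\hat\sigma)$ solves \eqref{reduced}.

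Suppose that $c_0=0$, so that $c\ne0$. By assumption, there are constant vectors $w_1,w_2\in\R^L$ for which the function
\[
F=c\,\big(R(Pw_1,Pw_2)\sigma,\hat\sigma\big)\in L^2(X)
\]
is not zero. Choose three Lebesgue points of $F$ at which $F\ne0$. Near them we find real cut-off functions $\chi_j$, supported in disjoint coordinate discs, and real numbers $\xi_j,\xi_j'$ such that
\[
b_j:=\int_X\chi_j^2\re\big((\xi_j+i\xi_j')F\big)>0,\qquad j=1,2,3.
\]
For $l\in\mathbb N$ and $t\in\R^3$ put
\[
V=\sum_{j=1}^3t_j\chi_j\Big(\cos\big(l(\xi_jx+\xi_j'y)\big)w_1+\sin\big(l(\xi_jx+\xi_j'y)\big)w_2\Big).
\]
Then $V\wedge(V_x+iV_y)=l\sum_jt_j^2\chi_j^2(\xi_j+i\xi_j')\,w_1\wedge w_2$. By \eqref{second},
\[
2\pi\re\big(c\,d^2\zeta_0(V,V)\big)\le-l\sum_jb_jt_j^2+C|t|^2,
\]
with $C$ independent of $l$. For large $l$ the Hessian is therefore negative definite on a three-dimensional space $Y$. This contradicts $(0,c)\in\mathcal K_Y$.
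\end{proof}

\section{Existence results}

We first solve the reduced system, still under the normalization \eqref{normal}.

\begin{thm}\label{existence}
Fix $\alpha\ge1$, an admissible loop $\gamma$, a number $\Lambda$ with $\mu=\log|\Lambda|>0$, and the ratio $\lambda/T$. Suppose that $K\le0$, or $\alpha>1$, or $\mu\le\delta/4$. Then for all large $T$ the system \eqref{reduced} has a solution with $\phi\in\cF$, $dE^\alpha_\phi\ne0$ and $\mu/2\le E(\phi)\le2\mu$.
\end{thm}

\begin{proof}
By Theorem \ref{test}, $\cF$ is not empty for large $T$. Since it is weakly closed, $E^\alpha$ attains its minimum on $\cF$ at some $\phi$. Below, $o(1)$ refers to $T\to\infty$. Because $\lambda^2/T\to\infty$, comparison with the test map gives
\begin{equation}\label{upper}
\avg_X(1+\lambda^2|d\phi|^2)^\alpha\le(1+o(1))\Big(\frac{\lambda^2\mu}{\pi T}\Big)^\alpha .
\end{equation}
By Jensen's inequality, $E\le\mu+o(1)$. So Theorem \ref{estimates}(3) applies for large $T$, and Theorem \ref{estimates}(1) gives
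\begin{equation}\label{Ey}
E_y\ge\tfrac34\mu .
\end{equation}
In particular $\mu/2\le E\le2\mu$.

Next we show that $\phi\in\cA_{\delta/2}$ for large $T$. If $K\le0$, then $\sup_tE(\phi;Q_t)=o(1)$ by Theorem \ref{estimates}(2). If $\alpha>1$, the same conclusion follows from H\"older's inequality, since \eqref{upper} gives
\begin{equation}\label{morrey}
\int_X|d\phi|^{2\alpha}=O(T^{1-\alpha}).
\end{equation}
If $\mu\le\delta/4$, the total energy is at most $\delta/2$. In each case, Theorem \ref{multiplier} now provides a solution of \eqref{reduced} with map part $\phi$.

Finally, suppose that $dE^\alpha_\phi=0$. Let $\phi_0=\avg_y\phi:X\to\R^L$ and $V=\phi-\phi_0$. If $\alpha>1$, then $\|V\|_{L^\infty}=o(1)$ by \eqref{morrey} and Morrey's inequality. If $\alpha=1$, then $\phi$ is weakly harmonic and hence smooth \cite{He}. The small energy estimate of \cite{SU} then gives $|d\phi|\le C\sqrt\delta$, so $\|V\|_{L^\infty}\le C\sqrt\delta$.

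The functional $E^\alpha$ is convex on $\R^L$-valued maps. Using this and the equation $dE^\alpha_\phi(PV)=0$, we obtain
\begin{equation}\label{convex}
\begin{split}
E^\alpha(\phi)-E^\alpha(\phi_0)&\le\alpha\lambda^2\int_X(1+\lambda^2|d\phi|^2)^{\alpha-1}\langle d\phi,dV\rangle\\
&=-\alpha\lambda^2\int_X(1+\lambda^2|d\phi|^2)^{\alpha-1}\langle d\phi,(dP)V\rangle\le C\alpha\|V\|_{L^\infty}E^\alpha(\phi).
\end{split}
\end{equation}
On the other hand, $(1+\lambda^2|d\phi|^2)^\alpha\ge(1+\lambda^2|\phi_x|^2)^\alpha+(\lambda^2|\phi_y|^2)^\alpha$. Apply Jensen's inequality to the first term on each circle and to the second term on $X$. With \eqref{Ey} and \eqref{upper}, this gives for large $T$
\[
E^\alpha(\phi)-E^\alpha(\phi_0)\ge\pi T\Big(\frac{\lambda^2E_y}{\pi T}\Big)^\alpha\ge2^{-\alpha}E^\alpha(\phi).
\]
This contradicts \eqref{convex}: for $\alpha=1$ because $\delta$ is small, and for $\alpha>1$ because $T$ is large.
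\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\varpi_1$ and $\Lambda$ from Lemma \ref{reduction}. Then $T=k\re\varpi_1\to\infty$, while $\Lambda$ and $\lambda/T$ do not depend on $k$. We choose $C_0=4C(M)/\delta$, so that (iii) implies $\mu\le\delta/4$. In each of the three cases, Theorem \ref{existence} gives a solution of \eqref{reduced} for all large $k$. By Lemma \ref{reduction}, $\phi_k=\phi\circ p_k$ is the map part of a coupled weak $\alpha$-Dirac-harmonic map. For $\alpha=1$ this solution is smooth, and for $\alpha>1$ the map $\phi\in W^{1,2\alpha}(X,N)$ is continuous. Since $x\circ p_k=Tu$, the map $\phi_k$ is homotopic to $\gamma\circ u$. The energy bounds follow from \eqref{energyM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor3}]
In dimension two, the equations for $\alpha=1$, the energy and harmonicity are conformally invariant \cite{CJLW}. So we may assume that $M=\R^m/\Gamma$ is flat.

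In both statements $N$ is aspherical and $\pi_1(N)$ is torsion-free. The group $\theta_*\Gamma$ is trivial or infinite cyclic, by assumption in Corollary \ref{cor3} and by Preissmann's theorem in Theorem \ref{thm1}. Hence $\theta_*$ factors through a surjection $u:\Gamma\to\Z$, and $\theta=[\gamma\circ u]$ for some loop $\gamma$. Condition (G) holds by Lemma \ref{gap}, and $\gamma$ is admissible by Lemma \ref{admissible}. Now apply Theorem \ref{thm2}(i).
\end{proof}

\begin{rmk}\label{necessary}
Let $m=n=2$, and suppose that $\theta$ violates the proviso of Theorem \ref{thm1}. Then $\phi^*TN$ is not orientable for $\phi\in\theta$. As in \eqref{force}, a harmonic spinor along $\phi$ is given by two holomorphic sections $s,\hat s$, and $\cR$ is linear in $s\wedge\hat s$. This product is a holomorphic section of a nontrivial flat unitary line bundle over the torus, so it vanishes. Such a class therefore contains no coupled solution. For $n\ge4$, we leave open the case of classes that reverse the complex structure.
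\end{rmk}

\end{document}
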